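\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\IC}{\mathbb C}
\newcommand{\br}{\mathbf r}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bPhi}{\mathbf\Phi}
\newcommand{\bPsi}{\mathbf\Psi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Pe}{\mathcal P^{\varepsilon}}
\newcommand{\GS}{\Gamma_{\mathcal S}}
\newcommand{\BS}{\beta_{\mathcal S}}
\newcommand{\zmin}{\zeta_{\min}}
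\newcommand{\zmax}{\zeta_{\max}}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[MUSIC by counting dimensions]{The MUSIC Algorithm for Sparse Objects:\\ A Proof by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fannjiang's theorem that MUSIC with thresholding exactly localizes $s$ objects from noisy data under a restricted isometry condition. The proof uses no perturbation theorem for subspaces, no spectral gap and no comparison with the noiseless imaging function. It rests on the fact that $s+1$ well-conditioned vectors cannot all be close to an $s$-dimensional space.

The noise bound obtained in this way is larger than the original one and does not involve the dynamic range. Over general object matrices it is optimal within a factor $\sqrt8$, for every sensing matrix.

As printed, the original statement has a mismatch between its noise bound and its threshold, and it can fail on under-resolved grids. We give a counterexample and prove the theorem with the mismatch removed in either direction.
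\end{abstract}

\maketitle

\section{Introduction}

The MUSIC (multiple signal classification) algorithm locates $s$ objects by testing, point by point, whether a known vector lies near the leading $s$-dimensional singular subspace of a data matrix. It goes back to Schmidt's work on direction finding \cite{Sch} and was later carried over to jointly sparse signals \cite{FB} and to point scatterers (see \cite{Kir}). Fannjiang \cite{F} gave a quantitative guarantee for noisy data in terms of the restricted isometry constants (RIC) $\delta^\pm_k$. Our purpose is to prove this guarantee by a simpler argument.

The main result of that paper \cite[Theorem 2]{F} has the following form; the notation is recalled in Section \ref{sec:setup}. Put
\[
L=1-\frac{\delta^-_{s+1}(1+\delta^+_s)}{2+\delta^+_s-\delta^-_{s+1}},\qquad
\Delta(t)=\frac12-\frac1{2\sqrt{1+\sqrt2\,t}} .
\]
Let $\delta^-_{s+1}<1$, and let the noise-to-object ratio obey
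\begin{equation}\label{NOR}
\frac{\ep}{\zmin}<\sqrt{(1+\delta_s^+)\frac{\zmax^2}{\zmin^2}+(1-\delta_s^-)\Delta}\;-\;\frac{\zmax}{\zmin}\sqrt{1+\delta_s^+}
\end{equation}
or, for scatterers, let the noise-to-scatterer ratio obey
\begin{equation}\label{NSR}
\frac{\ep}{\xi_{\min}}<\sqrt{(1+\delta_s^+)^2\frac{\xi_{\max}^2}{\xi_{\min}^2}+(1-\delta_s^-)^2\Delta}\;-\;(1+\delta_s^+)\frac{\xi_{\max}}{\xi_{\min}} .
\end{equation}
The conclusion is that the support $\cS$ is exactly the set where the imaging function $J^\ep$ is at least $2L^{-2}$.

One correction is unavoidable. In \cite{F} the noise bound is taken with $\Delta=\Delta(\GS)$, where $\GS$ is a constant attached to the support, while the threshold uses the lower bound $L$ for $\GS$. With this mismatch the statement is false (Appendix \ref{app}). We prove it with $L$ in both places (Theorem \ref{thm:main}(a)) and with $\GS$ in both places (Proposition \ref{prop:gamma}). We also show that under the hypothesis exactly as printed, the $s$ highest values of $J^\ep$ identify $\cS$ and the printed rule gives no false alarm. The printed rule is exact when $\delta^-_{s+1}\le 7/10$ (Theorem \ref{thm:main}(b)).

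The proof in \cite{F} passes to the covariance matrix, constructs its perturbed invariant subspaces by a theorem from \cite{SS}, separates their spectra by a cubic inequality, and expands $J^\ep$ about its noiseless value. Three further lemmas bring in the RIC. The shortest later route we know bounds the distance between the noisy and the noiseless projections by Wedin's theorem \cite{Wed}, as in \cite[Proposition 1]{LL} and \cite{MNPT,FLL}. The guarantees in \cite[Theorem 7.1]{LBJ} and \cite{FN} also rest on this distance.

We never compare the two projections. Instead we show that {\em the estimate on the support already implies the estimate off the support}: the $s$ true locations use up the $s$ dimensions of the signal space. The estimate on the support (Lemma \ref{lem:on}) is the operator-norm form of a bound of Liao and Fannjiang \cite[Section 3]{LF}, which has a precursor in \cite{DNN}. The count (Lemma \ref{lem:off}) is the classical one behind the Courant--Fischer and Eckart--Young theorems, and the constant $\BS$ below is that of the weak-1 restricted isometry property in \cite{LBJ}. What appears to be new is the use of this count in place of subspace perturbation theory.

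\subsection{MUSIC for sparse objects}\label{sec:setup}
Throughout, $\|\cdot\|$ is the Euclidean or the spectral norm, and $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values of a matrix, continued by zeros.

To each point $\br$ of a finite grid $\cK$ corresponds a unit vector $\phi_\br\in\IC^n$. These vectors are the columns of the sensing matrix $\tilde\bPhi$. The objects occupy a proper subset $\cS\subset\cK$ of size $s<n$, and $\bPhi\in\IC^{n\times s}$ consists of the columns indexed by $\cS$. The data are
\[
\bY^\ep=\bPhi\bZ+\bE\in\IC^{n\times m},\qquad \|\bE\|=\ep,
\]
where the object matrix $\bZ\in\IC^{s\times m}$ has rank $s$. We write $\zmax=\sigma_1(\bZ)$ and $\zmin=\sigma_s(\bZ)$.

The signal space is spanned by $s$ leading left singular vectors of $\bY^\ep$, with ties broken arbitrarily. Let $\Pe$ be the orthogonal projection onto its orthogonal complement. The imaging function is $J^\ep(\br)=\|\Pe\phi_\br\|^{-2}\in[1,\infty]$, and for $\gamma>0$ the thresholding rule returns
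\[
\Theta(\gamma)=\{\br\in\cK: J^\ep(\br)\ge2\gamma^{-2}\}=\{\br\in\cK:\|\Pe\phi_\br\|^2\le\gamma^2/2\}.
\]

The RIC $\delta_k^\pm$ are the least nonnegative numbers such that
\begin{equation}\label{rip}
(1-\delta_k^-)\|z\|^2\le\|\tilde\bPhi z\|^2\le(1+\delta_k^+)\|z\|^2
\end{equation}
whenever $z$ has at most $k$ nonzero entries. Two constants are attached to the support:
\[
\GS=\min_{\br\notin\cS}\operatorname{dist}(\phi_\br,\Ran\bPhi),\qquad
\BS=\min_{\br\notin\cS}\sigma_{s+1}([\bPhi,\phi_\br])\ \ge\ \sqrt{1-\delta^-_{s+1}} .
\]

For point scatterers $\bZ=\bX\bPsi^*$. Here $\bX=\operatorname{diag}(\xi_j)$ holds the nonzero strengths, whose extreme moduli are $\xi_{\min}$ and $\xi_{\max}$. As in \cite{F}, the illumination matrix $\bPsi\in\IC^{m\times s}$ is assumed to satisfy \eqref{rip} with $k=s$. Thus
\begin{equation}\label{zeta}
\zmin\ge\xi_{\min}\sqrt{1-\delta_s^-}.
\end{equation}

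\subsection{Outline}
Section \ref{sec:sen} contains the argument, and Section \ref{sec:cs} converts its conclusion into the constants of \cite{F}, which completes the proof. The rest is supplementary. Section \ref{sec:comp} compares the argument with the perturbation approach and treats the threshold $2\GS^{-2}$. Section \ref{sec:grid} treats refined grids and optimality. We conclude in Section \ref{sec:con} and give the counterexample in Appendix \ref{app}.

\section{Sensitivity analysis}\label{sec:sen}

Beyond the singular value decomposition, the only result we quote is Weyl's inequality \cite[Chapter IV]{SS}: $|\sigma_k(\bA+\bE)-\sigma_k(\bA)|\le\|\bE\|$ for all $k$ and all matrices $\bA,\bE$ of equal size.

\begin{lemma}\label{lem:on}
$\|\Pe\bPhi\|\le2\ep/\zmin$.
\end{lemma}
\begin{proof}
Since $\bPhi\bZ$ has rank at most $s$, we have $\|\Pe\bY^\ep\|=\sigma_{s+1}(\bY^\ep)\le\ep$. The pseudo-inverse $\bZ^\dagger$ is a right inverse of $\bZ$ of norm $1/\zmin$, and $\Pe\bPhi=(\Pe\bY^\ep-\Pe\bE)\bZ^\dagger$.
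\end{proof}

\begin{lemma}\label{lem:off}
For every $\bA\in\IC^{n\times s}$ and $\phi\in\IC^n$,
\[
\sigma_{s+1}([\bA,\phi])^2\le\|\Pe\bA\|^2+\|\Pe\phi\|^2 .
\]
\end{lemma}
\begin{proof}
Orthogonality to the signal space imposes $s$ linear conditions, and $[\bA,\phi]$ has $s+1$ columns. So some $v=\bA c+t\phi$ with $\|c\|^2+|t|^2=1$ satisfies $v=\Pe v$. Then
\[
\sigma_{s+1}([\bA,\phi])\le\|v\|=\|\Pe v\|\le\|\Pe\bA\|\,\|c\|+\|\Pe\phi\|\,|t|,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{theorem}\label{thm:count}
Let $0<\gamma\le\BS$. If $\ep/\zmin<\gamma/\sqrt8$, then $\Theta(\gamma)=\cS$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:on}, $\|\Pe\bPhi\|^2<\gamma^2/2$. For $\br\in\cS$ the vector $\Pe\phi_\br$ is a column of $\Pe\bPhi$, so $\|\Pe\phi_\br\|^2<\gamma^2/2$. For $\br\notin\cS$, Lemma \ref{lem:off} gives $\|\Pe\phi_\br\|^2\ge\gamma^2-\|\Pe\bPhi\|^2>\gamma^2/2$.
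\end{proof}

\section{Compressed sensing analysis}\label{sec:cs}

With $\gamma^2=1-\delta^-_{s+1}$, Theorem \ref{thm:count} is already a guarantee in terms of the RIC:
\begin{equation}\label{clean}
\frac\ep\zmin<\sqrt{\frac{1-\delta^-_{s+1}}8}\quad\Longrightarrow\quad
\cS=\Big\{\br\in\cK:J^\ep(\br)\ge\frac2{1-\delta^-_{s+1}}\Big\}.
\end{equation}
Other choices of $\gamma$ give Fannjiang's theorem.

\begin{theorem}\label{thm:main}
Suppose that $\delta^-_{s+1}<1$ and that \eqref{NOR} holds, or, for scatterers, that \eqref{NSR} holds.
\begin{enumerate}
\item[(a)] If $\Delta=\Delta(L)$, then $\Theta(L)=\cS$.
\item[(b)] If $\Delta=\Delta(\GS)$, then $\Theta(L)\subset\Theta(\BS)=\cS$. In particular, $J^\ep$ takes its $s$ highest values exactly on $\cS$. If also $\delta^-_{s+1}\le7/10$, then $\Theta(L)=\cS$.
\end{enumerate}
\end{theorem}
\begin{proof}
We check the hypotheses of Theorem \ref{thm:count}. With $a=1-\delta^-_{s+1}\in(0,1]$ and $b=1+\delta_s^+\ge1$, the number $L=a(1+b)/(a+b)$ is nonincreasing in $b$. Hence
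\[
a\le L\le\frac{2a}{1+a}\le\sqrt a\le\BS .
\]
Next, $\sqrt{x^2+y}-x\le y/2$ for $x\ge1$ and $y\ge0$. So \eqref{NOR}, or \eqref{NSR} together with \eqref{zeta}, gives
\begin{equation}\label{small}
\ep/\zmin<(1-\delta_s^-)\Delta/2 .
\end{equation}
Finally, $(1+x)^{-1/2}\ge1-x/2$ for $x\ge0$, and $\Delta(1)<1/5$, so
\begin{equation}\label{Delta}
\Delta(t)\le\min\{t/\sqrt8,\ 1/5\},\qquad 0\le t\le1 .
\end{equation}

(a) By \eqref{small} and \eqref{Delta}, Theorem \ref{thm:count} applies with $\gamma=L$.

(b) Let $\br\notin\cS$ and $w\in\Ran\bPhi$. Then $|\phi_\br^*w|\le(1-\GS^2)^{1/2}\|w\|\le(1-\GS^2/2)\|w\|$. Expanding the square and using $2|t|\,\|w\|\le\|w\|^2+|t|^2$, we get
\begin{equation}\label{angle}
\|w+t\phi_\br\|^2\ge\tfrac12\GS^2\,(\|w\|^2+|t|^2),\qquad t\in\IC .
\end{equation}
Hence $\BS^2\ge(1-\delta_s^-)\GS^2/2$. Now \eqref{small} and \eqref{Delta} give $\ep/\zmin<\BS/4$, and Theorem \ref{thm:count} applies with $\gamma=\BS$. The inclusion holds because $L\le\BS$. If $\delta^-_{s+1}\le7/10$, then $L\ge3/10$ and $\ep/\zmin<1/10<L/\sqrt8$, so Theorem \ref{thm:count} applies with $\gamma=L$ as well.
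\end{proof}

\begin{remark}
The applications to random sampling in \cite[Corollaries 2--4]{F} have RIC at most $1/2$ and use the threshold $128/25$, which is $\gamma=5/8$. By Theorem \ref{thm:count} and \eqref{zeta}, this rule is exact as soon as $\ep/\xi_{\min}<5/32$. The bound on $\ep/\xi_{\min}$ required in \cite{F} is smaller than $\xi_{\min}/(60\,\xi_{\max})$.
\end{remark}

\section{Comparison with subspace perturbation}\label{sec:comp}

The perturbation approach shows that noise moves $\|\Pe\phi_\br\|$ by at most a multiple of $\ep/(\zmin\sigma_s(\bPhi))$, and compares this with the noiseless margin $\GS$. It therefore asks for $\ep/\zmin$ to be below a multiple of $\sigma_s(\bPhi)\GS$. By \eqref{angle} this product never exceeds $\sqrt2\,\BS$, and it can be much smaller. For example, take two mutually orthogonal pairs of unit vectors, each pair at a small angle $h$, and let $\cS$ consist of three of the four. Then the product is of order $h^2$, while $\BS$ is of order $h$.

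The second way to repair the printed statement is to keep $\Delta(\GS)$ and use the threshold $2\GS^{-2}$, which depends on the unknown support. To reach this particular constant we replace Lemma \ref{lem:off} by a one-vector version of Wedin's argument.

\begin{proposition}\label{prop:gamma}
Under the assumptions of Theorem \ref{thm:main} with $\Delta=\Delta(\GS)$, we have $\Theta(\GS)=\cS$.
\end{proposition}
\begin{proof}
For $\br\in\cS$, Lemma \ref{lem:on}, \eqref{small} and \eqref{Delta} give $\|\Pe\phi_\br\|<\GS/\sqrt8$.

Let $\br\notin\cS$. By \eqref{small}, $\ep<\sigma_s(\bPhi\bZ)\Delta/2$, so Weyl's inequality gives $\sigma_s(\bY^\ep)>0.9\,\sigma_s(\bPhi\bZ)$. The vector $\phi_\br-\Pe\phi_\br$ lies in the signal space and has norm at most one. It therefore equals $\bY^\ep x$ for some $x$ with $\|x\|\le1/\sigma_s(\bY^\ep)$. Thus
\[
\|\Pe\phi_\br\|=\|\phi_\br-\bPhi\bZ x-\bE x\|\ge\GS-\Delta/1.8>0.8\,\GS>\GS/\sqrt2 .\qedhere
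\]
\end{proof}

\begin{remark}\label{rem:cov}
We have bypassed the intermediate result \cite[Theorem 1]{F}, but Lemma \ref{lem:off} gives its corrected form too. Let $\cY=\bPhi\bZ\bZ^*\bPhi^*$ have rank $s$ and put $\cY^\ep=\bY^\ep\bY^{\ep*}=\cY+\cE$. The hypothesis there is $\rho=\|\cE\|/\sigma_s(\cY)<\Delta(\GS)$.

Write $\cY=\bQ\Sigma\bQ^*$, where $\bQ\in\IC^{n\times s}$ has orthonormal columns. As in \cite{DK}, the identity $\Pe\bQ\Sigma=(\Pe\cY^\ep)\Pe\bQ-\Pe\cE\bQ$ and the bound $\|\Pe\cY^\ep\|\le\|\cE\|$ give $\|\Pe\bQ\|\le\rho/(1-\rho)$. By \eqref{Delta} this is less than $\GS/2$, so $\|\Pe\phi_\br\|<\GS/2$ on $\cS$. Lemma \ref{lem:off} with $\bA=\bQ$ and \eqref{angle} give $\|\Pe\phi_\br\|>\GS/2$ off $\cS$. Hence the $s$ highest values of $J^\ep$ identify $\cS$, as claimed in \cite{F}, and so does the threshold $4\GS^{-2}$. The threshold $2\GS^{-2}$ stated there can fail under this weaker hypothesis (Appendix \ref{app}).
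\end{remark}

\section{Resolution and grid spacing}\label{sec:grid}

The proof of Theorem \ref{thm:count} examines one point $\br$ at a time. It therefore gives approximate localization on an arbitrarily fine grid, or on a continuum, as considered in \cite[Section 7]{F}. Let $\cS_\ell$ be the set of points of $\cK$ within distance $\ell$ of $\cS$.

\begin{corollary}
Let $\cK$ be finite or infinite, and let $0<\gamma\le\sigma_{s+1}([\bPhi,\phi_\br])$ for all $\br\notin\cS_\ell$. If $\ep/\zmin<\gamma/\sqrt8$, then $\cS\subset\Theta(\gamma)\subset\cS_\ell$.
\end{corollary}

For exact localization, \eqref{clean} has the right dependence on $\delta^-_{s+1}$, including in the superresolution regime $\delta^-_{s+1}\to1$.

\begin{proposition}
For every $\tilde\bPhi$ with $\delta^-_{s+1}<1$ there are $\cS$, $\bZ$ and $\bE$ with $\ep/\zmin\le(1-\delta^-_{s+1})^{1/2}$ for which no threshold on $J^\ep$ returns $\cS$.
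\end{proposition}
\begin{proof}
Choose $s+1$ columns, indexed by $T$, that form a matrix $\bM$ with least singular value $\beta=(1-\delta^-_{s+1})^{1/2}$. Take unit vectors $u,w$ with $\bM w=\beta u$ and $\bM^*u=\beta w$. We may assume that $w$ has at least two nonzero entries. Indeed, otherwise $\beta=1$, so the unit columns of $\bM$ are orthonormal and any unit vector $w$ will do.

Pick $\br\ne\br'$ in $T$ with $0<|w_\br|\le|w_{\br'}|$. Put $\cS=T\setminus\{\br\}$, $\bZ=\bI$ and $\bE=-uu^*\bPhi$, so that $\ep=\|\bPhi^*u\|\le\beta$. Since $w_\br\neq0$, we have $u\notin\Ran\bPhi$. Hence $\bY^\ep=(\bI-uu^*)\bPhi$ has rank $s$, and its range is the orthogonal complement of $u$ in $\Ran\bM$. It follows that $\|\Pe\phi_j\|=|u^*\phi_j|=\beta|w_j|$ for $j\in T$. So $J^\ep(\br)\ge J^\ep(\br')$, although $\br\notin\cS$ and $\br'\in\cS$.
\end{proof}

\section{Conclusion}\label{sec:con}

Exact localization by MUSIC follows from two facts. The true columns are within $2\ep/\zmin$ of the signal space (Lemma \ref{lem:on}), and that space has no room for one more column (Lemma \ref{lem:off}). They give the corrected main theorem of \cite{F} and the simpler criterion \eqref{clean}, in which neither the upper RIC nor the dynamic range appears.

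\appendix
\section{A counterexample to the printed thresholds}\label{app}

The example lies within the far-field model of \cite{F}. Take unit frequency and two opposite directions, used for both incidence and sampling. For a point $x$ on their axis,
\[
\phi_x=\tfrac1{\sqrt2}(e^{-ix},e^{ix})^T,\qquad \phi_x^*\phi_y=\cos(x-y).
\]
Let $h=0.1$, $\cK=\{0,h\}$, $\cS=\{0\}$, $\xi_1=1$ and $\bPhi=\bPsi=\phi_0$. Then $\delta_1^\pm=0$, $\delta_2^-=\cos h<1$, and
\[
\GS=\sin h,\qquad \Delta(\GS)=0.0319\ldots,\qquad L=\frac{2(1-\cos h)}{2-\cos h}<h^2 .
\]
Choose the noise so that $\bY^\ep=\phi_t\phi_0^*$ with $t>0$. Then $\ep=\|\phi_t-\phi_0\|\le t$ and $J^\ep(x)=\sin^{-2}(x-t)$.

Let $t=0.01$. With $\Delta=\Delta(\GS)$, both \eqref{NOR} and \eqref{NSR} read $\ep<\sqrt{1+\Delta}-1=0.0158\ldots$, so they hold. But $J^\ep(h)<J^\ep(0)<10001$, while $2L^{-2}>20000$. Thus $\Theta(L)$ is empty, contrary to the printed form of \cite[Theorem 2]{F}.

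Let $t=0.03$. In the notation of Remark \ref{rem:cov}, $\rho=\sin t<\Delta(\GS)$. But $\|\Pe\phi_h\|=\sin0.07<\GS/\sqrt2=0.0705\ldots$. So the threshold in \cite[Theorem 1]{F} accepts the point $h\notin\cS$.

\end{document}
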